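\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newenvironment{proof}{\noindent \textbf{Proof.} \sf}{\hfill $\diamond$ \bigskip}

\def\C{{\mathcal C}}
\def\Hom{\mathop{\sf Hom}\nolimits}
\def\End{\mathop{\sf End}\nolimits}
\def\Aut{\mathop{\sf Aut}\nolimits}
\def\Der{\mathop{\sf Der}\nolimits}
\def\gr{\mathop{\sf gr}\nolimits}
\def\tr{\mathop{\sf tr}\nolimits}
\def\HH{\mbox{{\rm HH}}}
\def\uu{\mathfrak{u}}
\def\nn{\mathfrak{n}}

\begin{document}

\sf

\title{Fundamental group of triangulable categories and the Hurewicz morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. We prove that a connected $k$-category with finite dimensional morphism spaces has a universal grading if and only if each morphism space has a complete flag of subspaces which are homogeneous for every grading. Its intrinsic fundamental group is then the fundamental group of a CW-complex. If the endomorphism algebras are local, the Hurewicz morphism is injective and the classes of nilpotent derivations form a complement to its image. We also prove that every bound quiver without multiple arrows has a universal grading, over any field whose characteristic is zero or exceeds the Loewy length. This extends results by C.~Cibils, M.J.~Redondo and A.~Solotar, and by P.~Le~Meur.
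\end{abstract}

\section{\sf Introduction}

This paper is concerned with the existence of universal gradings for small linear categories over a field $k$, with finite dimensional morphism spaces and possibly infinitely many objects.

Connected gradings of such a category $\C$ correspond to its Galois coverings. C.~Cibils, M.J.~Redondo and A.~Solotar used them in \cite{CRS12} to define an intrinsic fundamental group $\pi_1(\C)$, which is the group of the universal grading whenever there is one. In \cite{CRS11} they treated Schurian categories, whose morphism spaces have dimension at most one. They proved that a universal grading exists, that $\pi_1(\C)$ is the fundamental group of a CW-complex, and that the Hurewicz morphism $\Hom(\pi_1(\C),k^+)\to\HH^1(\C)$ is bijective. Earlier results in this direction are in \cite{BM,Bu}. In \cite{CRS14} they extended the existence of a universal grading to categories generated by their one-dimensional morphism spaces, called Schurian generated.

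A parallel line of work deals with the groups $\pi_1(Q,I)$ attached in \cite{MP} to the presentations $kQ/I$ of an algebra. P.~Le~Meur constructed a universal cover when $k$ has characteristic zero and $Q$ has no double bypass \cite{LM07}, and when $I$ is monomial and $Q$ has neither oriented cycles nor multiple arrows \cite{LM08}. The hypothesis on double bypasses also excludes oriented cycles and multiple arrows. The question of removing it is discussed by J.C.~Bustamante and D.~Castonguay in \cite{BC}. Their counterexample has multiple arrows, as does the one of Ch.~Geiss and J.A.~de la Pe\~na recalled in \cite{LM08}.

All of these existence results give sufficient conditions. We will give a condition which is necessary and sufficient. We say that $\C$ is triangulable if each morphism space has a complete flag of subspaces which are homogeneous for all the gradings at once. Theorem \ref{main} states that, over an algebraically closed field of characteristic zero, $\C$ has a universal grading if and only if it is triangulable. In that case $\pi_1(\C)$ is the fundamental group of a CW-complex which records the multiplication table of a suitable basis (Theorem \ref{universal}).

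The construction of the universal grading applies over other fields too. It shows that $kQ/I$ has a universal grading as soon as $Q$ has no multiple arrows and the characteristic is zero or larger than the Loewy length (Theorem \ref{quiver}). Double bypasses, oriented cycles, loops and arbitrary admissible relations are allowed. Neither of the two hypotheses can be weakened uniformly.

For abelian groups, questions of this kind can be approached through the conjugacy of diagonalizable subgroups of the automorphism group. Gradings by non-abelian groups are not detected by automorphisms, and we replace conjugacy by two arguments. The first is a normal form for the composition of $\C$, obtained order by order as in deformation theory, and arranged so that it respects all the gradings simultaneously. The second, used for the converse, relies on the Hermitian forms of G.~Kempf and L.~Ness \cite{KN} in the version of A.~King \cite{Ki}. Using such forms to control tensor products is a familiar idea in the theory of harmonic bundles, see \cite{Si}.

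Finally we compute the cokernel of the Hurewicz morphism (Theorem \ref{hurewicz}). When the endomorphism algebras are reduced to $k$, this determines exactly the categories which have both a universal grading and a bijective Hurewicz morphism (Corollary \ref{both}). The morphism goes back to \cite{AP,PS}. B.~Briggs and L.~Rubio y Degrassi proved in \cite{BR} that each maximal torus in $\HH^1$ of a finite dimensional algebra is dual to the fundamental group of some presentation. They also note that in characteristic zero a solvable $\HH^1$ is the semidirect product of a torus and a nilpotent algebra. In our setting the torus is dual to the intrinsic group.

In every positive characteristic there are triangulable categories without a universal grading (Example \ref{charp}). We do not decide whether triangulability remains necessary there.

\section{\sf Fundamental group}

Throughout, $\C$ is a small connected $k$-category with a base object $c_0$, and the spaces ${}_y\C_x$ of morphisms from $x$ to $y$ are finite dimensional. \textbf{Automorphisms} are $k$-linear and fix every object. A \textbf{derivation} is a family $d$ of linear endomorphisms of the morphism spaces with $d(f'f)=d(f')f+f'd(f)$. We write $\Aut\C$ and $\Der\C$ for the group and the Lie algebra which they form.

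A \textbf{grading} $X$ by a group $\Gamma\!_X$ decomposes each morphism space into \textbf{components} indexed by $\Gamma\!_X$, in such a way that degrees multiply under composition. A subspace is \textbf{homogeneous} if it is the sum of its intersections with the components. A \textbf{homogeneous walk} is a concatenation of non-zero homogeneous morphisms and of their formal inverses, and its degree is the corresponding product in $\Gamma\!_X$. The grading is \textbf{connected} if every element of $\Gamma\!_X$ is the degree of a homogeneous closed walk at $c_0$.

The following notions are those of \cite{CRS14}.

\begin{defi}
Let $X$ and $Y$ be connected gradings. A \textbf{morphism} $X\to Y$ is a group map $\mu:\Gamma\!_X\to\Gamma\!_Y$ for which there is an automorphism $J$ which sends each component of $X$ into a component of $Y$, and satisfies $\deg_YJ(w)=\mu(\deg_Xw)$ for all $X$-homogeneous closed walks $w$ at $c_0$. A connected grading $U$ is \textbf{universal} if there is exactly one morphism from $U$ to each connected grading.
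\end{defi}

If $U$ is universal, then the intrinsic fundamental group $\pi_1(\C,c_0)$ is isomorphic to $\Gamma\!_U$. Moreover, up to an automorphism of $\C$, the Galois covering associated to $U$ factors through each connected Galois covering. See \cite[Sections 2 to 4]{CRS14}. This is all that we need to know about $\pi_1(\C,c_0)$.

\begin{lem}\label{basic}
\begin{enumerate}
\item For each grading there is a connected grading with the same components, and with the same degrees on closed walks at $c_0$.
\item If $\C$ has a universal grading, the only endomorphism of a connected grading is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement choose homogeneous walks $v_x$ from $c_0$ to $x$, with $v_{c_0}$ trivial. Replace the degree of a homogeneous $f\in{}_y\C_x$ by the degree of $v_y^{-1}fv_x$, and replace the group by the subgroup of degrees of closed walks at $c_0$.

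For the second, let $\mu:U\to X$ be given by $J$. Each component of $X$ is a sum of images under $J$ of components of $U$. Hence every $X$-homogeneous closed walk has the same degree as some $J(w)$ with $w$ a $U$-homogeneous closed walk, and $\mu$ is surjective. An endomorphism $\nu$ of $X$ satisfies $\nu\mu=\mu$ by uniqueness, so $\nu$ is the identity.
\end{proof}

An automorphism or a derivation is called semisimple, unipotent or nilpotent if it is so on each morphism space. If all its eigenvalues lie in $k$, its generalized eigenspaces form a grading, by $k^*$ for an automorphism and by $k^+$ for a derivation. Consequently, when $k$ is algebraically closed, $\Aut\C$ and $\Der\C$ contain the Jordan components of their elements. In characteristic zero, $\exp$ is a bijection from nilpotent derivations to unipotent automorphisms.

Since $\C$ may have infinitely many objects, we will use products $\prod P_i$ of finite dimensional discrete vector spaces, with the product topology. Such a product is the dual of $\bigoplus P_i^*$, and its closed subspaces are the annihilators of subspaces of this sum. Duality gives the following facts.
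\begin{itemize}
\item[(L1)] A continuous linear map between such products sends closed subspaces to closed subspaces, and it commutes with intersections of chains of closed subspaces.
\item[(L2)] If bases of the $P_i$ are given, every closed subspace has a complement defined by the vanishing of a set of coordinates.
\item[(L3)] If a set of operators acts factor by factor, and semisimply on each factor, then every stable closed subspace has a stable closed complement.
\end{itemize}

\section{\sf Normal bases}\label{normalsection}

A \textbf{filtration} $F$ of $\C$ is given by a decreasing sequence of subspaces $F^nM$, $n\in\mathbb Z$, in each morphism space $M$. We require that $F^iF^j\subset F^{i+j}$, that $F^nM=M$ for $n\ll0$ and that $F^nM=0$ for $n\gg0$, where the bounds may depend on $M$. The filtration is \textbf{exponential} if $k$ has characteristic zero, or if $k$ has characteristic $p$, $F^0=\C$ and $F^p=0$. The \textbf{trivial} filtration, with $F^0=\C$ and $F^1=0$, is exponential over any field.

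In this section $F$ is an exponential filtration. We put $V=\gr\C$, and we call $n$ the \textbf{weight} of $F^n/F^{n+1}$. Let
\[E^1=\prod_{x,y}\End({}_yV_x),\qquad E^2=\prod_{x,y,z}\Hom({}_zV_y\otimes{}_yV_x,\ {}_zV_x).\]
We denote by $E^i_n$ the subspace of maps which raise the weight by exactly $n$, and we put $E^i_{\geq n}=\prod_{j\geq n}E^i_j$. The component in $E^2_n$ of $m\in E^2$ is written $m_n$, and $m\equiv m' \pmod n$ means that $m-m'\in E^2_{\geq n}$. Let $\uu=E^1_{\geq1}$. The Lie algebra $E^1$ and the group $G=1+\uu$ act on $E^2$ by
\[\xi\cdot m=\xi m-m(\xi\otimes1+1\otimes\xi),\qquad g\ast m=g\,m\,(g^{-1}\otimes g^{-1}).\]

A \textbf{lifting} is a family $\varphi$ of linear isomorphisms ${}_yV_x\to{}_y\C_x$ which sends each class in $F^n/F^{n+1}$ to one of its representatives. It transports the composition of $\C$ to an element $m^\varphi\in E^2_{\geq0}$. The other liftings are the $\varphi g^{-1}$ with $g\in G$, and $m^{\varphi g^{-1}}=g\ast m^\varphi$.

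The map $\exp:\uu\to G$ is bijective. In characteristic $p$ the series is truncated before degree $p$, which is legitimate since any product of $p$ elements of $\uu$ is zero.

\begin{lem}\label{exp}
Let $m\in E^2_{\geq0}$, $\xi\in\uu$ and $n\geq1$. Then $\exp(\xi)\ast m\equiv m \pmod n$ if and only if $\xi\cdot m\in E^2_{\geq n}$. In this case $(\exp(\xi)\ast m)_n=m_n+(\xi\cdot m)_n$.
\end{lem}

\begin{proof}
The action of $\xi$ is the sum of three commuting operators, each of which sends $E^2_{\geq j}$ into $E^2_{\geq j+1}$. The action of $\exp(\xi)$ is the product of their exponentials, so it is the exponential of their sum. This holds also in characteristic $p$, because $E^2_{\geq p}=0$. Therefore $\exp(\xi)\ast m-m=(1+\Phi)(\xi\cdot m)$, where $\Phi$ sends each $E^2_{\geq j}$ into $E^2_{\geq j+1}$.
\end{proof}

For $m\in E^2_{\geq0}$ and $n\geq1$ we put
\[L_n(m)=\{\xi\in\uu\mid\xi\cdot m\in E^2_{\geq n}\},\qquad W_n(m)=\{(\xi\cdot m)_n\mid\xi\in L_n(m)\}.\]
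Both are closed subspaces, the second one by (L1). These spaces, and the map $\xi\mapsto(\xi\cdot m)_n$, depend only on $m_0,\dots,m_{n-1}$.

\begin{defi}
A \textbf{rule} $c$ chooses a complement $c(W)$ for each closed subspace $W$ of each $E^2_n$, $n\geq1$. An element $m\in E^2_{\geq0}$ is \textbf{normal below $n$} if $m_j\in c(W_j(m))$ for $1\leq j<n$. It is \textbf{normal} if this holds for all $n$.
\end{defi}

\begin{lem}\label{uniq}
If $m$ and $m'$ lie in the same $G$-orbit and are normal below $n$, then $m\equiv m'\pmod n$.
\end{lem}

\begin{proof}
We have $m_0=m'_0$. Assume that $m\equiv m'\pmod j$ with $1\leq j<n$. Then $W_j(m)=W_j(m')$, and this space contains $m'_j-m_j$ by Lemma \ref{exp}. Its chosen complement contains $m_j$ and $m'_j$. Hence $m_j=m_j'$.
\end{proof}

Suppose now that each weight space of $V$ is graded, as a vector space, by a group $\Gamma$. The degree of $v'\otimes v$ is the product $\deg v'\deg v$. Let $\rho$ be the projection of $E^1$ and of $E^2$ which keeps the degree preserving part of a map. It preserves each $E^i_n$. We call an element \textbf{homogeneous} if it is fixed by $\rho$. Since $\Gamma$ has cancellation,
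\begin{equation}\label{rho}
\rho(\xi\cdot m)=\rho(\xi)\cdot m\qquad\mbox{if $m$ is homogeneous.}
\end{equation}
A rule $c$ is \textbf{compatible} with the degrees if $c(W)$ is $\rho$-stable whenever $W$ is.

\begin{pro}\label{normalform}
Let $c$ be a compatible rule and let $m\in E^2_{\geq0}$ be homogeneous. There is a homogeneous $g\in G$ such that $g\ast m$ is normal. In particular, taking $\Gamma$ trivial, for any rule each $G$-orbit in $E^2_{\geq 0}$ contains exactly one normal element.
\end{pro}

\begin{proof}
We construct homogeneous elements $m^{(n)}$, normal below $n$, starting with $m^{(1)}=m$. Given $m^{(n)}$, the space $W=W_n(m^{(n)})$ is $\rho$-stable by (\ref{rho}), and so is $c(W)$. Hence the projection $w$ of $m^{(n)}_n$ on $W$ along $c(W)$ is homogeneous. Write $w=(\xi_n\cdot m^{(n)})_n$ with $\xi_n\in L_n(m^{(n)})$. By (\ref{rho}) we may take $\xi_n$ homogeneous. Put
\[m^{(n+1)}=\exp(-\xi_n)\ast m^{(n)}.\]
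By Lemma \ref{exp} this element is congruent to $m^{(n)}$ modulo $n$ and is normal below $n+1$. The sequence converges to a normal element $m'$.

The product of the $\exp(-\xi_n)$ need not converge, so we run the construction a second time, with better choices. By Lemma \ref{uniq}, whatever choices are made, we have $m^{(n)}\equiv m'\pmod n$. Let $K_n$ be the space of homogeneous elements of $L_n(m')$, let $K=\bigcap_nK_n$, and let $Z$ be a closed complement of $K$ in $\uu$. Then $K_n=K\oplus(K_n\cap Z)$. For $\xi\in K$ we have $(\xi\cdot m^{(n)})_n=(\xi\cdot m')_n=0$. We may therefore choose $\xi_n\in K_n\cap Z$.

The closed subspaces $K_n\cap Z$ decrease and their intersection is zero. By (L1), their projections to a given factor $\End({}_yV_x)$ vanish for large $n$. Thus $\exp(-\xi_n)\cdots\exp(-\xi_1)$ is eventually constant in each factor. Its limit $g$ is homogeneous and $g\ast m=m'$. The uniqueness in the last statement is Lemma \ref{uniq}.
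\end{proof}

\begin{thm}\label{simultaneous}
Let $F$ be an exponential filtration, and let $\overline B$ be a union of bases of the spaces $F^nM/F^{n+1}M$. There is a basis $B$ of $\C$ lifting $\overline B$ with the following property. Let $X$ be any grading for which the $F^nM$ are homogeneous and the elements of $\overline B$ are homogeneous in $\gr\C$. Then there is an automorphism $J$, inducing the identity on $\gr\C$, such that $J(b)$ is $X$-homogeneous for all $b\in B$.
\end{thm}

\begin{proof}
The basis $\overline B$ provides coordinates on each $E^2_n$. By (L2) there is a rule $c$ such that every $c(W)$ is defined by the vanishing of some coordinates. Choose a lifting $\varphi_0$ such that $m^{\varphi_0}$ is normal, and put $B=\varphi_0(\overline B)$. No grading has been used so far.

Let $X$ be as in the statement. The corresponding $\rho$ is a coordinate projection, so $c$ is compatible. Choose a lifting $\varphi$ which preserves $X$-degrees; then $m^\varphi$ is homogeneous. Proposition \ref{normalform} gives a homogeneous $g$ such that $m^{\varphi g^{-1}}$ is normal, and hence equal to $m^{\varphi_0}$. This means that $J=\varphi g^{-1}\varphi_0^{-1}$ is an automorphism of $\C$. It sends $B$ to $\varphi g^{-1}(\overline B)$, which consists of $X$-homogeneous morphisms.
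\end{proof}

We call $B$ a \textbf{normal basis}. For $X$ as above, we write $\delta_X(b)$ for the degree of the class of $b$ in $\gr\C$, which is also the degree of $J(b)$. Applying $J$ to the expansion in $B$ of a composition $b'b$ of two elements of $B$, we obtain
\begin{equation}\label{cell}
\delta_X(b'')=\delta_X(b')\,\delta_X(b)\qquad\mbox{whenever $b''$ occurs in $b'b$.}
\end{equation}

\section{\sf CW-complex}

\begin{defi}
A subspace $E$ of a morphism space $M$ is \textbf{characteristic} if it is homogeneous for every grading and stable under $\Aut\C$ and $\Der\C$. In this case a line in $M/E$ is called characteristic if its inverse image in $M$ is. A filtration $F$ is \textbf{Schurian} if each $F^nM$ is characteristic and each $F^nM/F^{n+1}M$ is spanned by characteristic lines.
\end{defi}

Sums of characteristic subspaces are characteristic, and so is the span of the compositions of elements of two characteristic subspaces.

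Let $F$ be an exponential Schurian filtration. Choose $\overline B$ so that its elements span characteristic lines, and let $B$ be a normal basis lifting it. Theorem \ref{simultaneous} and formula (\ref{cell}) now apply to all the gradings of $\C$.

\begin{defi}
The complex $CW(\C,B)$ has the following cells.
\begin{itemize}
\item There is a $0$-cell for each object.
\item There is an oriented $1$-cell from $x$ to $y$ for each $b\in B\cap{}_y\C_x$.
\item For each triple $b,b',b''$ in $B$ such that $b''$ occurs in $b'b$ with a non-zero coefficient, there is a $2$-cell attached along the closed edge path $b''^{-1}b'b$.
\end{itemize}
\end{defi}

As for any $2$-complex, every path between $0$-cells is homotopic to an edge path, and homotopy of edge paths is generated by cancellations and by the boundaries of the $2$-cells. Choose edge paths $u_x$ from $c_0$ to each $x$, with $u_{c_0}$ constant. Following the Schurian construction of \cite{CRS11}, for $b\in B\cap{}_y\C_x$ we put
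\[\deg_Ub=[u_y^{-1}\,b\,u_x]\in\pi_1(CW(\C,B),c_0).\]
The $2$-cells ensure that this defines a grading $U$. An edge loop at $c_0$ is a homogeneous closed walk whose degree is its homotopy class, so $U$ is connected.

\begin{thm}\label{universal}
If $\C$ has an exponential Schurian filtration, then $U$ is universal. Consequently
\[\pi_1(\C,c_0)\simeq\pi_1(CW(\C,B),c_0).\]
\end{thm}

\begin{proof}
Let $X$ be a connected grading and let $J$ be given by Theorem \ref{simultaneous}. Extend $\delta_X$ multiplicatively to edge paths. By (\ref{cell}) it is constant on homotopy classes, so it defines a group map $\mu:\Gamma\!_U\to\Gamma\!_X$.

Two elements of $B$ in the same component of $U$ are homotopic edges, so they have the same value under $\delta_X$. Hence $J$ sends components of $U$ into components of $X$. Let $w$ be a $U$-homogeneous closed walk at $c_0$. Replacing each morphism of $w$ by an element of $B$ which occurs in it changes neither $\deg_Uw$ nor $\deg_XJ(w)$. For an edge loop we have $\deg_XJ(w)=\delta_X(w)=\mu(\deg_Uw)$. Thus $\mu$ is a morphism.

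Let $\mu':U\to X$ be another morphism, given by $J'$. For $b\in B$ the morphism $J'(b)$ is $X$-homogeneous. Its class in $\gr\C$ is a non-zero multiple of the class of $b$, since the latter spans a characteristic line. Therefore $\deg_XJ'(b)=\delta_X(b)$. It follows that $\mu'$ and $\mu$ agree on the degrees of all edge loops, that is $\mu'=\mu$.
\end{proof}

\begin{rem}\label{schurian}
If $\C$ is Schurian or Schurian generated, its morphism spaces are spanned by characteristic lines. The trivial filtration is then Schurian, over any field, and $J$ is the identity. We recover the existence theorems of \cite{CRS11} and, for finite dimensional morphism spaces, of \cite{CRS14}. In the Schurian case $CW(\C,B)$ differs from the complex of \cite{CRS11} only in cells which involve identities, and the fundamental group is the same.
\end{rem}

\section{\sf Triangulable categories}

In this section $k$ is algebraically closed of characteristic zero.

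\begin{defi}
The category $\C$ is \textbf{triangulable} if each morphism space $M$ has a flag $0=M_0\subset M_1\subset\dots\subset M_n=M$, with $\dim M_i=i$, whose members are homogeneous for every grading of $\C$.
\end{defi}

\begin{pro}\label{socle}
A triangulable category has a Schurian filtration.
\end{pro}

\begin{proof}
Let $E$ be a proper characteristic subspace of a morphism space $M$. We first show that $M/E$ contains a characteristic line.

Consider the projections of $M/E$ onto its components, for all the gradings. The image of the flag provides a common eigenvector. The non-zero common eigenspaces are linearly independent, so there are finitely many of them, and $\Aut\C$ permutes them. Let $P$ be one of them. It lies in a single component of each grading. Hence every semisimple automorphism or derivation acts on $P$ by a scalar. If $d$ is a nilpotent derivation, the divisible group $\{\exp(td)\mid t\in k\}$ acts trivially on the finite set of common eigenspaces. So $\exp(d)$ preserves $P$, and so does its logarithm $d$.

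Thus $\Der\C$ acts on $P$, and the nilpotent part of each derivation acts as its traceless part. These traceless parts form a Lie algebra of nilpotent operators. By Engel's theorem they annihilate some non-zero $v\in P$. The Jordan decomposition shows that $kv$ is characteristic.

In each $M$ put $S_{-1}=0$, and let $S_n/S_{n-1}$ be the sum of the characteristic lines of $M/S_{n-1}$. By the above, $S_n=M$ for large $n$. We check that $S_jS_i\subset S_{i+j}$ by induction on $i+j$. Let $f$ and $f'$ be composable morphisms which represent generators of characteristic lines in $S_i/S_{i-1}$ and $S_j/S_{j-1}$. By induction,
\[kf'f+S_{i+j-1}=(kf'+S_{j-1})(kf+S_{i-1})+S_{i+j-1}.\]
This subspace is characteristic, whence $f'f\in S_{i+j}$. The required filtration is $F^{-n}=S_n$ for $n\geq0$, and $F^n=0$ for $n>0$.
\end{proof}

We now prepare the converse.

\begin{lem}\label{solvable}
If $\C$ has a universal grading, the image of $\Der\C$ in $\End(M)$ is solvable for each morphism space $M$.
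\end{lem}

\begin{proof}
Otherwise the image contains a subalgebra $\mathfrak s\simeq\mathfrak{sl}_2$. We lift it to $\Der\C$, which is closed in the product of the $\End({}_y\C_x)$. By (L1) and Zorn's lemma there is a minimal closed subalgebra $\mathfrak a\subset\Der\C$ with image $\mathfrak s$. Let $\mathfrak a'$ be the image of $\mathfrak a$ in a finite subproduct which includes $\End(M)$. The surjection $\mathfrak a'\to\mathfrak s$ has a section by Levi's theorem. The inverse image in $\mathfrak a$ of this section is closed and has image $\mathfrak s$, so it equals $\mathfrak a$. Hence $\mathfrak a'\to\mathfrak s$ is injective for each such subproduct, and $\mathfrak a\simeq\mathfrak s$.

Let $e_+,e_0,e_-$ be a standard basis of $\mathfrak a$. The eigenspaces of $e_0$ form a grading by $\mathbb Z$, and the automorphism $\exp(e_+)\exp(-e_-)\exp(e_+)$ changes the sign of the degrees. So $-1$ is an endomorphism of the connected grading given by Lemma \ref{basic}(1), whose group is a subgroup of $\mathbb Z$. By Lemma \ref{basic}(2) this subgroup is zero. Hence $e_0$ acts on $M$ by a scalar. Its trace is zero, so it acts as zero, which is a contradiction.
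\end{proof}

Write $k=k_0(\sqrt{-1})$ with $k_0$ real closed. This allows us to speak of positive definite Hermitian forms, of adjoints and of $\|T\|^2=\tr(T^*T)$.

Fix a group $\Gamma$ and an integer $r$. By a \textbf{module} we mean a finite dimensional $\Gamma$-graded vector space with $r$ linear endomorphisms $D_1,\dots,D_r$, which are not required to respect the degrees. Module maps preserve degrees and commute with the $D_j$. On a tensor product the degrees multiply and the operators are $D_j\otimes1+1\otimes D_j$. As before, $\rho$ denotes the degree preserving part of a linear map. A positive definite Hermitian form on a module is \textbf{harmonic} if distinct components are orthogonal and
\[\rho(\Delta)=0,\qquad\mbox{where }\Delta=\sum_j[D_j,D_j^*].\]

We use the following result, which is the case $\theta=0$ of \cite[Section 6]{Ki}. A finite dimensional semisimple complex representation $(f_a)$ of a finite quiver has positive definite Hermitian forms on its vertex spaces such that, at each vertex $v$,
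\[\sum_{a\ \mathrm{ending\ at}\ v}f_af_a^*\ =\sum_{a\ \mathrm{starting\ at}\ v}f_a^*f_a.\]
For a fixed quiver and dimension vector this is a first order statement about the ordered field $\mathbb R$. By Tarski's transfer principle it holds over $k$ as well.

\begin{lem}\label{harmonic}
\begin{enumerate}
\item A module is semisimple if and only if it has a harmonic form.
\item A tensor product of harmonic forms is harmonic. In particular, tensor products of semisimple modules are semisimple.
\item A module map between modules with harmonic forms commutes with the $D_j^*$.
\end{enumerate}
\end{lem}

\begin{proof}
A module is a representation of the quiver whose vertices are the degrees which occur in it, with $r$ arrows for each ordered pair of vertices. The displayed equations say that $\rho(\Delta)=0$. So semisimple modules have harmonic forms. Conversely, given a harmonic form, let $P$ be the orthogonal projection onto a submodule. It preserves degrees, hence
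\[0=\tr(\Delta P)=\sum_j\left(\|PD_j(1-P)\|^2-\|(1-P)D_jP\|^2\right).\]
Since $(1-P)D_jP=0$, we get $PD_j(1-P)=0$, and the orthogonal complement is a submodule.

On a tensor product the operator $\Delta$ is $\Delta\otimes1+1\otimes\Delta$. By cancellation in $\Gamma$, its degree preserving part is $\rho(\Delta)\otimes1+1\otimes\rho(\Delta)=0$.

Finally let $T$ be a degree preserving linear map. The operators $T\mapsto D_jT-TD_j$ and $T\mapsto D_j^*T-TD_j^*$ are adjoint to each other, so
\[\sum_j\left(\|D_j^*T-TD_j^*\|^2-\|D_jT-TD_j\|^2\right)=\tr(\Delta TT^*)-\tr(\Delta T^*T).\]
The right hand side vanishes because $TT^*$ and $T^*T$ preserve degrees. The third statement follows.
\end{proof}

\begin{pro}\label{flag}
Assume that $\Der\C$ acts on each morphism space through a solvable Lie algebra, and let $X$ be a grading. Each morphism space has a complete flag of $X$-homogeneous subspaces which are stable under all nilpotent derivations.
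\end{pro}

\begin{proof}
Fix a morphism space $M$. Choose nilpotent derivations $D_1,\dots,D_r$ such that the restriction to $M$ of any nilpotent derivation is a linear combination of their restrictions. Together with $X$ they make all the morphism spaces into modules, and composition is a module map.

Let $0=S_{-1}\subset S_0\subset S_1\subset\cdots$ be the socle series of these modules. By Lemma \ref{harmonic}(2), the module $S_j\otimes S_i$ has a filtration with $i+j+1$ semisimple quotients. Hence $S_jS_i\subset S_{i+j}$, and $F^{-n}=S_n$ defines a filtration of $\C$, with $F^n=0$ for $n>0$. We use the notation of Section \ref{normalsection} for it. The weight spaces of $V$ are semisimple modules for the induced operators $\overline D_j\in E^1_0$. Give each of them a harmonic form, and declare distinct weight spaces orthogonal. Then $\overline D_j^{\,*}\in E_0^1$.

On each factor of $E^2_n$, the operator $\rho$ and the actions of the $\overline D_j$ and $\overline D_j^{\,*}$ form a set of operators closed under adjoints. This set therefore acts semisimply. By (L3) there is a rule $c$ such that $c(W)$ is stable under all these operators whenever $W$ is, and is $\rho$-stable whenever $W$ is. By Proposition \ref{normalform} there is a lifting $\varphi$ such that $m=m^\varphi$ is homogeneous and normal. We have $\varphi^{-1}D_j\varphi=\overline D_j+\eta_j$ with $\eta_j\in\uu$, and
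\begin{equation}\label{der}
\overline D_j\cdot m+\eta_j\cdot m=0.
\end{equation}

We claim that $\overline D_j\cdot m_n=0=\overline D_j^{\,*}\cdot m_n$ for all $j$ and $n$. The first equalities say that the homogeneous map $m_n$ is a module map, so they imply the second ones by Lemma \ref{harmonic}. For $n=0$ they follow from (\ref{der}).

Let $n\geq 1$ and assume the claim for smaller indices. Let $\Theta$ be one of the $\overline D_j$ or $\overline D_j^{\,*}$. Then $\Theta\cdot m\in E^2_{\geq n}$, so for $\xi\in L_n(m)$ we have
\[[\Theta,\xi]\cdot m=\Theta\cdot(\xi\cdot m)-\xi\cdot(\Theta\cdot m)\equiv\Theta\cdot(\xi\cdot m)_n\pmod{n+1}.\]
Thus $W_n(m)$ is stable under each $\Theta$. It is $\rho$-stable by (\ref{rho}). Hence $c(W_n(m))$ is stable under each $\Theta$, and it contains $\overline D_j\cdot m_n$. On the other hand, (\ref{der}) shows that $\eta_j\in L_n(m)$ and that $\overline D_j\cdot m_n=-(\eta_j\cdot m)_n$ lies in $W_n(m)$. So $\overline D_j\cdot m_n=0$, which proves the claim.

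The claim means that $\varphi\overline D_j\varphi^{-1}$ and $\varphi\overline D_j^{\,*}\varphi^{-1}$ are derivations of $\C$. By the solvability hypothesis and Lie's theorem, $[\overline D_j,\overline D_j^{\,*}]$ is nilpotent on $\gr M$. It is self-adjoint, so it is zero. Then $\overline D_j$ is nilpotent and commutes with its adjoint, so it is zero on $\gr M$. It follows that every nilpotent derivation sends $S_nM$ into $S_{n-1}M$. Any complete $X$-homogeneous flag refining the socle series of $M$ has the required property.
\end{proof}

\begin{thm}\label{main}
Let $k$ be algebraically closed of characteristic zero, and let $\C$ be a connected $k$-category with finite dimensional morphism spaces. The following are equivalent.
\begin{itemize}
\item[(a)] $\C$ has a universal grading.
\item[(b)] $\C$ is triangulable.
\item[(c)] $\C$ has a Schurian filtration.
\end{itemize}
\end{thm}

\begin{proof}
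In view of Proposition \ref{socle} and Theorem \ref{universal}, it remains to deduce (b) from (a). Let $U$ be universal and let $M$ be a morphism space. Lemma \ref{solvable} and Proposition \ref{flag} give a complete $U$-homogeneous flag in $M$ which is stable under nilpotent derivations, hence under unipotent automorphisms. We will show that it is stable under all automorphisms.

The image $A$ of $\Aut\C$ in $GL(M)$ is Zariski closed. Indeed, $\Aut\C$ is the inverse limit of the linear algebraic groups $\Aut\C'$, where $\C'$ runs over the full subcategories with finitely many objects. For a directed inverse system of linear algebraic groups over $k$, the image of the limit in one member is the intersection of the images of the later members, and so it is closed. This is \cite[III, \S7, no.~4, Theorem 1]{Bo} applied to the cosets of closed subgroups.

Let $P\subset A$ be the stabilizer of the flag, and let $N$ be the set of unipotent elements of $A$. By the Jordan decomposition, these are restrictions of unipotent automorphisms. So $N$ is the intersection of $A$ with the unitriangular group of the flag. It is a closed normal subgroup contained in $P$. The group $H=A/N$ consists of semisimple elements, and therefore its identity component $H^\circ$ is a torus.

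Let $\sigma$ be a semisimple automorphism. Its eigenspaces are the components of a connected grading, by Lemma \ref{basic}. Hence some automorphism $J$ sends each component of $U$ into an eigenspace of $\sigma$. Then $J^{-1}\sigma J$ acts by scalars on the components of $U$ and stabilizes the flag. This shows that $H$ is the union of the conjugates of $\overline P=P/N$.

A finite group is not the union of the conjugates of a proper subgroup, so $H=\overline PH^\circ$. The subgroup $\overline P\cap H^\circ$ is normalized by $\overline P$ and by the abelian group $H^\circ$, so it is normal in $H$. Its conjugates cover $H^\circ$, whence $H^\circ\subset\overline P$. We conclude that $P=A$.

Let now $X$ be any grading. Some automorphism $J$ sends components of $U$ into components of $X$. Each member $M_i$ of the flag is $U$-homogeneous, so $M_i=J(M_i)$ is $X$-homogeneous.
\end{proof}

Gradings restrict to full subcategories. The criterion therefore gives a local-to-global principle.

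\begin{cor}
If each non-zero morphism space of $\C$ belongs to a connected full subcategory which has a universal grading, then $\C$ has a universal grading.
\end{cor}

\section{\sf Bound quivers}

The field $k$ is again arbitrary. Let $Q$ be a connected locally finite quiver and let $\C=kQ/I$, where $I$ is \textbf{admissible}. This means that $I$ is spanned by combinations of paths of length at least two, and contains all sufficiently long paths starting or ending at any given vertex. A \textbf{presentation} of $\C$ is a full functor $kQ\to\C$ which is the identity on objects and has admissible kernel. Let $R$ be the radical of $\C$, that is the ideal generated by the arrows. We consider the condition
\begin{center}
$(*)$\qquad $k$ has characteristic zero, or $k$ has characteristic $p$ and $R^{p-1}=0$.
\end{center}

The homogeneity of the radical of a finite dimensional algebra is known in characteristic zero or larger than the dimension, see \cite{Go}. We need the following variant.

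\begin{lem}\label{radical}
Under $(*)$, the powers of $R$ form an exponential filtration by characteristic subspaces.
\end{lem}

\begin{proof}
It suffices to prove that $R\cap{}_x\C_x$ is characteristic for each $x$. It is clearly stable under automorphisms. Let $d$ be a derivation and let $a\in R\cap{}_x\C_x$. We have $a^e=0$ for some $e$ such that $e!\neq0$ in $k$. The Leibniz rule gives $0=d^e(a^e)\equiv e!\,d(a)^e$ modulo $R$, so $d(a)\in R$.

Given a grading, let $a\in{}_x\C_x$ be homogeneous of degree $s\neq1$, and suppose that $a\notin R$. Its minimal polynomial is $(t-\lambda)^e=\sum c_jt^j$, where $\lambda\neq0$ and $e\neq0$ in $k$. In particular $c_0$ and $c_1$ are non-zero. The part of degree $1$ of the relation $\sum c_ja^j=0$ involves only those $j$ for which $s^j=1$. It is a polynomial relation of degree at most $e$, with constant term $c_0$ and without linear term. This contradicts minimality. So $R$ contains all the components of ${}_x\C_x$ of degree different from $1$, and is therefore homogeneous.
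\end{proof}

A non-zero relation is \textbf{minimal} if none of its proper non-empty subsums is a relation. The homotopy relation $\sim_I$ on walks of $Q$ is generated by cancellations and by the identification of paths which occur in the same minimal relation. The classes of closed walks at $c_0$ form the group $\pi_1(Q,I)$ of \cite{MP}. Choosing a walk from $c_0$ to each vertex gives a grading of $kQ/I$ by this group, in which paths are homogeneous. Two parallel walks of $Q$ have the same degree if and only if they are equivalent under $\sim_I$.

\begin{thm}\label{quiver}
Assume that $Q$ has no multiple arrows and that $(*)$ holds. Then $\C$ has a universal grading. Moreover there is a presentation, with kernel $I_0$, such that $\pi_1(\C,c_0)\simeq\pi_1(Q,I_0)$, and such that the identity on walks induces a surjection
\[\pi_1(Q,I_0)\to\pi_1(Q,I')\]
for the kernel $I'$ of every presentation.
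\end{thm}

\begin{proof}
Each arrow spans one of the spaces ${}_y(R/R^2)_x$, which is thus a characteristic line. Hence each path of length $n$ with non-zero class in $R^n/R^{n+1}$ spans a characteristic line. The radical filtration is Schurian, and Theorem \ref{universal} applies. We take $\overline B$ to consist of classes of paths.

Let $b_\alpha\in B$ be the lift of the arrow $\alpha$. The assignment $\alpha\mapsto b_\alpha$ defines a presentation, whose kernel we call $I_0$. It also embeds $Q$ in $CW(\C,B)$. Write $w\approx w'$ if two walks of $Q$ are homotopic in this complex. If $b\in B$ lifts the path $\alpha_n\cdots\alpha_1$, then $b$ occurs in the $U$-homogeneous morphism $b_{\alpha_n}\cdots b_{\alpha_1}$, which is an identity if $n=0$. So $b$ is homotopic to this path. It follows that $\Gamma\!_U$ is the group of $\approx$-classes of closed walks of $Q$ at $c_0$.

The $U$-homogeneous parts of a relation in $I_0$ are again relations. Hence all the paths in a minimal relation have the same $U$-degree, and $w\sim_{I_0}w'$ implies $w\approx w'$.

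Let $\nu$ be a presentation with kernel $I'$, and let $X$ be the corresponding grading by $\pi_1(Q,I')$. Modulo $R^2$, the morphism $\nu(\alpha)$ is a non-zero multiple of $b_\alpha$, so $\delta_X(b_\alpha)=\deg_X\nu(\alpha)$. Since $\delta_X$ is constant on homotopy classes, $w\approx w'$ implies $w\sim_{I'}w'$. Taking $I'=I_0$, we see that $\approx$ and $\sim_{I_0}$ coincide. Both assertions follow.
\end{proof}

When there are multiple arrows, the criterion can be read off the spaces of arrows.

\begin{cor}\label{arrows}
Let $k$ be algebraically closed of characteristic zero. Then $\C=kQ/I$ has a universal grading if and only if each ${}_y(R/R^2)_x$ has a complete flag which is homogeneous for all the gradings of $\C$.
\end{cor}

\begin{proof}
The existence of such a flag passes to homogeneous subquotients, to extensions, and to tensor products with the lexicographic flag. For $n\geq1$, each ${}_y(R^n/R^{n+1})_x$ is a quotient of a finite sum of tensor products of spaces of arrows. So the condition is equivalent to triangulability, and Theorem \ref{main} applies.
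\end{proof}

\begin{exa}
Over such a field, consider the one object category $k\langle a,b\rangle/(a^2,\,b^2,\,ab-qba)$ with $q\neq0,\pm1$. The product is a non-symmetric bilinear form on $R/R^2$ with values in the line $R^2$, and its isotropic lines are $ka$ and $kb$. Suppose that a grading splits $R/R^2$ into lines $kv$ and $kw$ of distinct degrees. If $v^2\neq0$, then $vw=wv=0$ for degree reasons, and the form would be symmetric. So $v$, and likewise $w$, is isotropic. Thus $ka$ is homogeneous for every grading, and a universal grading exists although there are multiple arrows.
\end{exa}

\begin{rem}
The hypotheses of Theorem \ref{quiver} are optimal in the following sense. Suppose that $Q$ has two parallel arrows $\alpha$ and $\beta$, and let $I$ be generated by all the paths of length two. Exchanging $\alpha$ and $\beta$ induces an endomorphism of the grading by the fundamental group of the graph $Q$. It is not the identity, since it changes the sign of the cycle $\alpha-\beta$. By Lemma \ref{basic} there is no universal grading. Thus, in characteristic zero, all the admissible quotients of $kQ$ have universal gradings exactly when $Q$ has no multiple arrows.

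In $(*)$ one cannot replace $R^{p-1}$ by $R^p$, since $k[t]/(t^p)$ has no universal grading in characteristic $p$, see \cite{CRS14}.
\end{rem}

The next example shows that Theorem \ref{main} fails in each positive characteristic. It is modelled on the example in characteristic two given by P.~Le~Meur in \cite{LM07}, where an extension to other characteristics is also suggested.

\begin{exa}\label{charp}
Let $k$ have characteristic $p$. Let $Q$ have vertices $0,\dots,p$ and $1',\dots,p'$, and arrows
\[\alpha_i:i-1\to i,\qquad\beta_i:i-1\to i',\qquad\gamma_i:i'\to i\qquad(1\leq i\leq p).\]
Put $u_i=\gamma_i\beta_i$, and impose the relations $\alpha_{i+1}u_i=u_{i+1}\alpha_i$ and $\alpha_p\cdots\alpha_1=0$. For $i<j$, the morphisms from $i$ to $j$ are the forms of degree $j-i$ in two commuting variables $\alpha$ and $u$, modulo $\alpha^p$. All the endomorphism algebras are $k$, so $R$ is characteristic. The radical filtration is then Schurian, and the category is triangulable.

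There is a grading by $\mathbb Z$ in which the $\alpha_i$ and $\beta_i$ have degree $0$ and the $\gamma_i$ have degree $1$. Since $(\alpha+u)^p=u^p$, there is also a grading by $\mathbb Z/p$ in which the $\alpha_i+u_i$ and $\beta_i$ have degree $0$ and the $\gamma_i$ have degree $1$.

An automorphism sends $u_i$ to a multiple of $u_i$, and $\alpha_i$ to a multiple of $\alpha_i+t_iu_i$ for some $t_i\in k$. The commutation relations force all the $t_i$ to have the same value $t$. Then $0=(\alpha+tu)^p=t^pu^p$, so $t=0$. Hence every automorphism preserves the lines $k\alpha_1$ and $ku_1$. By the first grading, the components in ${}_1\C_0$ of a universal grading would be $k\alpha_1$ and $ku_1$. But no automorphism makes $\alpha_1$ homogeneous for the second grading. So there is no universal grading.
\end{exa}

\section{\sf Hurewicz morphism}

The first Hochschild-Mitchell cohomology $\HH^1(\C)$ is the quotient of $\Der\C$ by the ideal of \textbf{inner derivations}. These are the maps $f\mapsto a_yf-fa_x$ for $f\in{}_y\C_x$, where $a_x\in{}_x\C_x$ is a family of endomorphisms. For a universal grading $U$, the \textbf{Hurewicz morphism}
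\[h:\Hom(\pi_1(\C,c_0),k^+)\to\HH^1(\C)\]
sends $\chi$ to the class of the derivation which multiplies each homogeneous $f$ by $\chi(\deg_Uf)$, see \cite{CRS11}. Any two universal gradings are isomorphic. Their Hurewicz morphisms differ by an isomorphism of the groups and by conjugation by an automorphism of $\C$, so the statements below do not depend on the choice of $U$.

Let $\nn$ be the set of nilpotent derivations and let $\overline\nn$ be its image in $\HH^1(\C)$.

\begin{thm}\label{hurewicz}
Assume that $\C$ has an exponential Schurian filtration. Then $\nn$ is a Lie ideal of $\Der\C$ which contains all the commutators, and $\HH^1(\C)=\mathsf{Im}\,h+\overline\nn$.

If moreover each ${}_x\C_x$ is local with residue field $k$, then $h$ is injective and
\[\HH^1(\C)\simeq\Hom(\pi_1(\C,c_0),k^+)\ltimes\overline\nn.\]
In this case $h$ is an isomorphism if and only if every nilpotent derivation is inner.
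\end{thm}

\begin{proof}
We use the basis $B$ and the grading $U$ of Theorem \ref{universal}. A derivation $d$ acts on the class of $b\in B$ in $\gr\C$ by a scalar $\lambda_d(b)$. The map $d\mapsto\lambda_d$ is a morphism to an abelian Lie algebra, and its kernel is $\nn$. This proves the assertions on $\nn$.

The eigenvalues of $d$ are the $\lambda_d(b)$, so its generalized eigenspaces form a grading $X$ by $k^+$, with $\delta_X=\lambda_d$. By (\ref{cell}), $\lambda_d$ is a cellular $1$-cocycle of $CW(\C,B)$. Therefore $b\mapsto\lambda_d(b)b$ is a derivation $d'$, and $d-d'\in\nn$. Summing $\lambda_d$ along edge loops defines a character $\chi$ of $\Gamma\!_U$. For $b\in B\cap{}_y\C_x$ we have
\[\chi(\deg_Ub)=\lambda_d(b)+\lambda_d(u_x)-\lambda_d(u_y).\]
So $h(\chi)$ is the class of $d'$, and $\HH^1(\C)=\mathsf{Im}\,h+\overline\nn$.

Assume now that the endomorphism algebras are local with residue field $k$. Let $\chi$ be such that $h(\chi)\in\overline\nn$. The derivation $b\mapsto\chi(\deg_Ub)b$ is then the sum of an element of $\nn$ and of the inner derivation given by a family $a_x=\ell_x+r_x$, with $\ell_x\in k$ and $r_x$ nilpotent. The inner derivation given by the $r_x$ is a difference of commuting nilpotent operators, so it lies in $\nn$. Comparing the actions on $\gr\C$, we obtain $\chi(\deg_Ub)=\ell_y-\ell_x$ for all $b\in B\cap{}_y\C_x$. Thus $\chi$ vanishes on every edge loop, and $\chi=0$. This shows that $h$ is injective and that its image, which is an abelian subalgebra, meets $\overline\nn$ trivially.
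\end{proof}

The second part of the theorem applies to all the categories of Theorem \ref{quiver}. By Theorem \ref{main}, over an algebraically closed field of characteristic zero it applies to every category with local endomorphism algebras and a universal grading. For a Schurian category over any field we have $\nn=0$, and we recover the Hurewicz isomorphism of \cite{CRS11}.

\begin{cor}\label{both}
Let $k$ be algebraically closed of characteristic zero, and assume that ${}_x\C_x=k$ for each object $x$. Then $\C$ has a universal grading with bijective Hurewicz morphism if and only if its morphism spaces are spanned by characteristic lines.
\end{cor}

\begin{proof}
If the morphism spaces are spanned by characteristic lines, the trivial filtration is Schurian and $\nn=0$. Theorems \ref{universal} and \ref{hurewicz} give the conclusion.

Conversely, Theorem \ref{main} provides a Schurian filtration, and by Theorem \ref{hurewicz} all nilpotent derivations are inner. Inner derivations act by a scalar on each morphism space, so $\nn=0$. Hence the only unipotent automorphism is the identity. In particular $J=1$ in Theorem \ref{simultaneous}, so the elements of $B$ are homogeneous for every grading. All automorphisms and derivations are semisimple, and their eigenspaces form gradings. Therefore each element of $B$ spans a characteristic line.
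\end{proof}

\begin{exa}
Let $\C=k[t]/(t^n)$ with $n\geq2$, in characteristic zero or larger than $n$. Theorem \ref{quiver} gives $\pi_1(\C)\simeq\mathbb Z$. The derivations $t^j\,d/dt$ with $1\leq j<n$ form a basis of $\HH^1(\C)$. The first one spans the image of $h$ and the others span $\overline\nn$. So the Hurewicz morphism is an isomorphism only for $n=2$.
\end{exa}

\end{document}
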